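\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title[A Picard Theorem for Projective Hulls]{A Picard Theorem for Projective Hulls and a Characterization of Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a compact pluripolar subset of the complex projective plane. We show that a connected holomorphic curve which misses $K$ either meets the projective hull of $K$ in a polar set, or lies in the hull and has bounded characteristic. This proves a conjecture of Anderson, Cima, Levenberg and Ransford: a continuous function whose graph over the punctured disk lies in the projective hull of its pluripolar boundary curve is meromorphic. The same method frees Sadullaev's algebraicity criterion from the requirement that the compact set lie on the variety. For functions of two variables the analogue of the conjecture is false.
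\end{abstract}

\maketitle

\section{Introduction} \label{intro}

\noindent Write $\|P\|_K$ for the maximum of $|P|$ on a nonempty compact set $K\subset\CC^n$. The points $x$ at which every polynomial satisfies $|P(x)|\le\|P\|_K$ make up the polynomial hull $\hat K_{\mathrm{pol}}$. This paper concerns the weaker maximum principle
\begin{equation} |P(x)|\le C_x^{\deg P}\,\|P\|_K\quad\text{for all polynomials }P. \label{eq:hull} \end{equation}
The logarithm of the least admissible $C_x$ is the extremal function $V_K(x)\in[0,\infty]$. For a compact set $K\subset\PP^n$ the same inequality, with homogeneous polynomials evaluated at unit vectors, defines a function $\Lambda_K$ on $\PP^n$. The set $\hat K=\{\Lambda_K<\infty\}$ is the \emph{projective hull} of Harvey and Lawson \cite{HL}. If $K\subset\CC^n$, then $\hat K\cap\CC^n=\{V_K<\infty\}$. The hull is a proper subset of $\PP^n$ exactly when $K$ is pluripolar.

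Rudin \cite{Ru} showed that the ordinary maximum principle characterizes holomorphic functions, and Wermer \cite{W} asked whether (\ref{eq:hull}) does the same for meromorphic ones. Let $\DD$ be the unit disk, $\TT$ the unit circle and $\DD^*=\DD\setminus\{0\}$. Given $\phi\in C(\DD^*\cup\TT)$, let $\Sigma$ and $\gamma$ be its graphs over $\DD^*$ and $\TT$. Wermer observed that $\Sigma\subset\hat\gamma$ if $\phi$ is meromorphic in $\DD$, and asked for the converse when $\phi$ is real-analytic on $\TT$. Some condition on $\gamma$ is called for, since a smooth curve need not be pluripolar \cite{DF}.

Anderson, Cima, Levenberg and Ransford conjectured that the converse holds for every pluripolar $\gamma$, that is, whenever the hull is not the whole plane (\cite{ACLR}, Conjecture 3.3). They deduced from a theorem of Shcherbina \cite{Sh} that $\phi$ is holomorphic in $\DD^*$, so that the problem is to exclude an essential singularity at the origin. They did this under the extra hypothesis that $\hat\gamma$ has no points over $\DD^*$ other than those of $\Sigma$. We prove the conjecture as stated.

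\begin{theorem} \label{conj} Let $\phi\in C(\DD^*\cup\TT)$. If $\gamma$ is pluripolar and $\Sigma\subset\hat\gamma$, then $\phi$ is meromorphic in $\DD$. \end{theorem}

The reason has nothing to do with graphs, or with $\gamma$ being a curve. It is a property of all nontrivial projective hulls in $\PP^2$. Let $\omega$ be the Fubini--Study form.

\begin{theorem} \label{main} Let $K\subset\PP^2$ be compact and pluripolar, let $R$ be a connected Riemann surface, and let $f:R\to\PP^2\setminus K$ be holomorphic and nonconstant. Suppose that $f^{-1}(\hat K)$ is not polar. Then $f(R)\subset\hat K$, and there is a smooth function $h$ on $R$ such that
\begin{equation} dd^ch=-f^*\omega,\qquad \Lambda_K\circ f\le h, \label{eq:main} \end{equation}
and $\Lambda_K\circ f=h$ outside a polar set. In particular $R$ has a Green function $G$, and
\begin{equation} \int_R G(x,\cdot)\,f^*\omega\le h(x)<\infty\qquad(x\in R). \label{eq:char} \end{equation}
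\end{theorem}

Inequality (\ref{eq:char}) says that $f$ has bounded characteristic in the sense of Nevanlinna. In section \ref{curves} we prove the theorem and deduce that both theorems of Picard hold for maps into $\hat K\setminus K$ (Corollary \ref{picard}). In section \ref{graphs} we obtain a sharper form of Theorem \ref{conj}. There the origin is replaced by any closed polar set, the best constant $C_x$ is computed outside a polar set, and the condition $\Sigma\subset\hat\gamma$ is shown to be equivalent to the maximum principle for modules studied in \cite{W} and \cite{ACLR}.

Sadullaev \cite{Sa} proved that an irreducible analytic set $X\subset\CC^n$ is algebraic if $V_K$ is locally bounded on $X$ for some compact set $K\subset X$ (see also \cite{HL}, section 7). In section \ref{higher} we show that only the size of $K$ matters, and not its position.

\begin{theorem} \label{algebraic} Let $X\subset\CC^n$ be a closed analytic set of pure dimension $p$, where $1\le p<n$. Let $K\subset\CC^n$ be a compact set whose image under each coordinate projection onto $\CC^{p+1}$ is pluripolar. If $V_K$ is locally bounded on $X$, then $X$ is algebraic. When $p=1$ it is enough to assume that $X\subset\hat K$. \end{theorem}

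The condition on $K$ holds whenever $K\subset X$, and for hypersurfaces it says just that $K$ is pluripolar. We also show there that Theorem \ref{conj} fails for functions of two variables, even with real-analytic boundary values (Proposition \ref{counter}).

Earlier results of this kind need control of the hull near the curve. The arguments of \cite{Sa}, \cite{HL} and \cite{ACLR} modify a plurisubharmonic function inside a thin tube about the curve, and require that the hull miss the side of the tube. Likewise, the theorem of Harvey, Lawson and Wermer \cite{HLW} on analytic structure assumes that $\Lambda_K$ is bounded on $\hat K$. In our setting $\hat K$ is only known to be pluripolar and $\sigma$-compact, and it may be dense. We keep the tube construction of these authors, and add a small multiple of a function which is $-\infty$ on the rest of the hull but not on the curve. The existence of this function is a local form of a theorem of Bedford and Taylor \cite{BT3}.

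\section{The extremal function on a submanifold} \label{local}

\noindent We first fix notation and recall some pluripotential theory; see \cite{Kl}, \cite{GZ} and section 4 of \cite{HL}. We normalize $dd^c=(i/\pi)\partial\bar\partial$ and put $\rho(x)=\frac12\log(1+|x|^2)$, so that $\omega=dd^c\rho$ on $\CC^n$. A function $v$ on $\PP^n$ is \emph{$\omega$-plurisubharmonic} if $v+\sigma$ is plurisubharmonic for each local potential $\sigma$ of $\omega$.

To treat $\Lambda_K$ and $V_K$ together, let $\kappa$ be a real continuous function on the compact set $K\subset\PP^n$. Let $\mathcal U$ be the family of continuous $\omega$-plurisubharmonic functions $v$ with $v\le\kappa$ on $K$, and set
\[ \Lambda=\sup\{v:v\in\mathcal U\}. \]
By the Siciak--Zakharyuta theorem and its projective version, $\Lambda=\Lambda_K$ if $\kappa=0$, while $\Lambda+\rho=V_K$ on $\CC^n$ if $K\subset\CC^n$ and $\kappa=-\rho$. We use the following facts.
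\begin{itemize}
\item[(a)] The family $\mathcal U$ contains a constant and is closed under finite maxima. Thus $\Lambda$ is bounded below, is lower semicontinuous, and is the limit of an increasing sequence in $\mathcal U$.
\item[(b)] Every $\omega$-plurisubharmonic $v$ with $v\le\kappa$ on $K$, continuous or not, satisfies $v\le\Lambda$. Indeed $v$ is a decreasing limit of smooth $\omega$-plurisubharmonic functions $v_j$, and by compactness $v_j-\epsilon\in\mathcal U$ for large $j$.
\item[(c)] For every $\kappa$ we have $\hat K=\{\Lambda<\infty\}$, so $\hat K$ is $\sigma$-compact. If $K$ is pluripolar, then so is $\hat K$ (\cite{HL}, Corollary 4.4).
\end{itemize}

We also need two facts about the Monge--Amp\`ere operator on the polydisk $\DD^n$. Let $L\subset\DD^n$ be the closed $\delta$-neighborhood of a compact set $E$. The relative extremal function $u_L$ of $L$ in $\DD^n$ is continuous, plurisubharmonic and nonpositive, equals $-1$ on $L$, and tends to $0$ at the boundary. The measure $(dd^cu_L)^n$ is supported on $L$, and if $E$ is pluripolar its total mass tends to $0$ with $\delta$ (see \cite{BT2}, or Chapter 4 of \cite{Kl}). The second fact is an inequality of B{\l}ocki \cite{Bl}: if $u,v_1,\dots,v_n$ are bounded nonpositive plurisubharmonic functions on a bounded domain, and $u$ tends to $0$ at the boundary, then
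\begin{equation} \int|u|^n\,dd^cv_1\wedge\dots\wedge dd^cv_n\le n!\prod_{i<n}\|v_i\|_\infty\int|v_n|\,(dd^cu)^n. \label{eq:blocki} \end{equation}

Bedford and Taylor \cite{BT3} showed that the pluripolar hull of a pluripolar set cannot contain an algebraic hypersurface disjoint from that set. Here is the local statement we need, with a short proof.

\begin{lemma} \label{separate} Let $n\ge2$, and write points of $\DD^n$ as $(z,w)\in\DD^{n-1}\times\DD$. Let $E\subset\DD^n$ be $\sigma$-compact and pluripolar. Then there is a plurisubharmonic function $g\le0$ on $\DD^n$ such that $g=-\infty$ on $E\cap\{w\ne0\}$, while $g(\cdot,0)\not\equiv-\infty$. \end{lemma}

\begin{proof} We may assume that $E\cap\{w\ne0\}$ is nonempty. Write it as an increasing union of nonempty compact sets $E_j$. Fix $j$, and let $L$ be the closed $\delta$-neighborhood of $E_j$. There is a constant $M$ such that $L\subset\DD^n$ and $\log|w|\ge-M$ on $L$ for all small $\delta$. Apply (\ref{eq:blocki}) with
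\[ u=u_L,\quad v_1=\dots=v_{n-1}=|z|^2+|w|^2-n,\quad v_n=\max\{\log|w|,-t\}. \]
As $t\to\infty$, the currents $dd^cv_n$ converge weakly to integration over $\{w=0\}$. Since $u_L$ is continuous, we obtain
\[ \int_{\DD^{n-1}}|u_L(z,0)|^n\,d\lambda(z)\le c_nM\int(dd^cu_L)^n, \]
where $\lambda$ is Lebesgue measure and $c_n$ depends only on $n$. The right side tends to $0$ with $\delta$. We may therefore choose $\delta$ so that $u_j=u_L$ satisfies $\int|u_j(z,0)|\,d\lambda\le2^{-j}$.

Put $g=\sum_ju_j$. The partial sums decrease and $g(\cdot,0)$ is integrable, so $g$ is plurisubharmonic and $g(\cdot,0)\not\equiv-\infty$. On $E_j$ we have $u_i=-1$ for all $i\ge j$, so $g=-\infty$ there. \end{proof}

The next result is the main step. It says that on a submanifold of the right dimension, $\Lambda$ is a limit of solutions of the homogeneous Monge--Amp\`ere equation of that submanifold, however the rest of the hull accumulates on it.

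\begin{proposition} \label{maximal} Let $1\le p<n$. Let $U\subset\PP^n\setminus K$ be an open set, identified with $\DD^p\times\DD^{n-p}$ by holomorphic coordinates $(z,w)$, and let $\sigma$ be a potential of $\omega$ on $U$. Suppose that each of the maps $(z,w)\mapsto(z,w_i)$ carries $\hat K\cap U$ onto a pluripolar subset of $\CC^{p+1}$. Put $V=\Lambda+\sigma$ and $B=\{z\in\CC^p:|z|<1/2\}$.

Then there is an increasing sequence of continuous plurisubharmonic functions $H_j$ on $B$, with $(dd^cH_j)^p=0$, such that
\begin{equation} V(z,0)\le\lim_{j\to\infty}H_j(z)\qquad(z\in B), \label{eq:limit} \end{equation}
with equality outside a pluripolar subset of $B$. \end{proposition}

When $p=n-1$ the hypothesis holds for every pluripolar $K$, by (c). When $p=1$ the functions $H_j$ are harmonic.

\begin{proof} Choose $v_j\in\mathcal U$ increasing to $\Lambda$, and put $u_j(z)=(v_j+\sigma)(z,0)$. By \cite{BT1} there is a function $H_j\in C(\overline B)$, plurisubharmonic in $B$, with $(dd^cH_j)^p=0$ in $B$ and $H_j=u_j$ on $\partial B$. The comparison principle gives $u_j\le H_j\le H_{j+1}$, and (\ref{eq:limit}) follows.

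For the reverse inequality, apply Lemma \ref{separate} to each of the $n-p$ images of $\hat K\cap U$. Call the resulting functions $g_i$, and put $g(z,w)=\sum_ig_i(z,w_i)$. Then $g$ is plurisubharmonic and nonpositive on $U$, and
\[ g=-\infty\ \text{ on }\hat K\cap U\cap\{w\ne0\},\qquad g(\cdot,0)\not\equiv-\infty. \]
Fix $j$ and $\epsilon>0$. On the compact set $N=\overline B\times\{|w|\le1/2\}$ consider the upper semicontinuous function
\[ \Psi(z,w)=H_j(z)+\epsilon\,(g(z,w)-1). \]
We claim that $\Psi<V$ at every point $(z,w)\in\partial N$. There are three cases.
\begin{itemize}
\item If $w=0$, then $z\in\partial B$, and $\Psi\le u_j(z)-\epsilon<V$.
\item If $w\ne0$ and $(z,w)\in\hat K$, then $\Psi=-\infty<V$.
\item If $(z,w)\notin\hat K$, then $\Psi<\infty=V$.
\end{itemize}

Hence for each point of $\partial N$ there is $v\in\mathcal U$ with $\Psi<v+\sigma$ at that point. By semicontinuity the inequality persists at nearby points of $N$. Taking the maximum of finitely many such functions, we find a single $v\in\mathcal U$ with $\Psi<v+\sigma$ on a neighborhood of $\partial N$ in $N$. Define
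\[ \tilde v=\begin{cases}\max\{v,\Psi-\sigma\}&\text{on }N,\\ v&\text{on }\PP^n\setminus N.\end{cases} \]
This function agrees with $v$ near $\partial N$, so it is $\omega$-plurisubharmonic on $\PP^n$. It also agrees with $v$ on $K$. By (b) we have $\tilde v\le\Lambda$, and so $\Psi\le V$ on $N$.

Let $Z=\{z\in B:g(z,0)=-\infty\}$. This is a pluripolar set which does not depend on $j$ or $\epsilon$. Letting $\epsilon\to0$ gives $H_j(z)\le V(z,0)$ for $z\in B\setminus Z$, and we finish by letting $j\to\infty$. \end{proof}

\section{Holomorphic curves in the hull} \label{curves}

\noindent We prove the first part of Theorem \ref{main} with $\Lambda_K$ replaced by $\Lambda$, for an arbitrary weight $\kappa$. The potential theory in one variable that we use can be found in \cite{Ra}.

\begin{proof}[Proof of Theorem \ref{main}] Let $S$ be the discrete set on which $df=0$. Given $x\in R\setminus S$, we can choose a coordinate $z$ centered at $x$, and a coordinate bidisk about $f(x)$ disjoint from $K$, in which $f(z)=(z,0)$. Proposition \ref{maximal} applies. By Harnack's theorem the limit $H=\lim H_j$ is either harmonic or identically $\infty$ on $B$. Accordingly one of the following holds:
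\begin{enumerate}
\item[(i)] $\Lambda\circ f$ is bounded on a neighborhood of $x$;
\item[(ii)] $\Lambda\circ f=\infty$ on a neighborhood of $x$, apart from a polar set.
\end{enumerate}
These conditions are open and mutually exclusive, and $R\setminus S$ is connected. If (ii) held everywhere, then $f^{-1}(\hat K)$ would be a countable union of polar sets, and hence polar. So (i) holds throughout $R\setminus S$.

Each of the local functions $H-\sigma\circ f$ is smooth, is at least $\Lambda\circ f$, and equals $\Lambda\circ f$ outside a polar set. They therefore agree on overlaps, and define a function $h$ on $R\setminus S$ with the required properties.

Now let $x\in S$, and let $\sigma$ be a potential of $\omega$ near $f(x)$. The function $(\Lambda+\sigma)\circ f$ is bounded on a small circle about $x$. It is a supremum of subharmonic functions, so it is bounded above inside the circle. It is also bounded below there. Thus $h+\sigma\circ f$ is a bounded harmonic function on a punctured neighborhood of $x$, and it extends harmonically across $x$. The inequality $\Lambda\circ f\le h$ holds at $x$ by lower semicontinuity. In particular $f(R)\subset\hat K$.

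Finally, take $\kappa=0$. Then $h$ is a nonnegative superharmonic function with nonzero Riesz measure $f^*\omega$. Hence $R$ has a Green function, and (\ref{eq:char}) follows from the Riesz decomposition. \end{proof}

The weight $\kappa=-\rho$ gives an affine version, and with it an identity principle for polynomial hulls.

\begin{corollary} \label{affine} Let $K\subset\CC^2$ be compact and pluripolar, and let $f:R\to\CC^2\setminus K$ be a nonconstant holomorphic map of a connected Riemann surface.
\begin{enumerate}
\item If $f^{-1}(\hat K)$ is not polar, there is a harmonic function $H$ on $R$ such that $V_K\circ f\le H$, with equality outside a polar set.
\item If $f^{-1}(\hat K_{\mathrm{pol}})$ is not polar, then $f(R)\subset\hat K_{\mathrm{pol}}$.
\end{enumerate}
\end{corollary}

\begin{proof} For (1), take $H=h+\rho\circ f$. For (2), recall that $\hat K_{\mathrm{pol}}=\{V_K=0\}$. The nonnegative harmonic function $H$ then vanishes somewhere, and so it vanishes identically. \end{proof}

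\begin{remark} The exceptional polar set cannot be omitted. Let $K=(\TT\times\{0\})\cup(\{2\}\times\TT)$. The polynomials $z^m(z-2)/3$ show that $V_K(z,0)=\log|z|$ when $|z|>1$ and $z\ne2$. On the other hand $V_K(2,0)=0$. \end{remark}

To remove singularities we use the following classical fact, which goes back to Nevanlinna and Parreau. We include the argument.

\begin{lemma} \label{remove} Let $F$ be a relatively closed polar subset of $\DD$. Suppose that $\phi$ is holomorphic and $H\ge0$ is harmonic on $\DD\setminus F$, and that $\log|\phi|\le H$. Then $\phi$ extends to a meromorphic function on $\DD$, which is a quotient of two bounded holomorphic functions. \end{lemma}

\begin{proof} The function $H$ extends to a nonnegative superharmonic function on $\DD$. Let $\mu=-dd^cH$, and fix $a\in\DD$. On a small disk about $a$ we have
\[ H(z)=-\mu(\{a\})\log|z-a|+U(z)+O(1), \]
where $U(z)=-\int\log|z-\zeta|\,d\nu(\zeta)$ and $\nu$ is a positive measure of mass at most $1/2$. By Jensen's inequality $e^{2U}$ is locally integrable. So $(z-a)^m\phi$ is square integrable near $a$ for any integer $m\ge\mu(\{a\})$. Closed polar sets are removable for square integrable holomorphic functions (\cite{Ca}, section VI). Hence $\phi$ is meromorphic in $\DD$.

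At a pole $a$ of order $m$, the inequality $\log|\phi|\le H$ forces $\mu(\{a\})\ge m$. By the Riesz decomposition of $H$, the poles are therefore the zeros of a Blaschke product $b$, and $H+\log|b|$ extends to a nonnegative superharmonic function. This function majorizes $\log^+|b\phi|$. Thus $b\phi$ is in the Nevanlinna class, and so is a quotient of bounded functions (\cite{Du}, Theorem 2.1). \end{proof}

\begin{corollary} \label{picard} Let $K\subset\PP^2$ be compact, with $\hat K\ne\PP^2$.
\begin{enumerate}
\item Every holomorphic map $\CC\to\hat K\setminus K$ is constant.
\item If $F\subset\DD$ is relatively closed and polar, every holomorphic map $f:\DD\setminus F\to\hat K\setminus K$ extends to a holomorphic map $\DD\to\PP^2$.
\end{enumerate}
\end{corollary}

\begin{proof} Part (1) holds because $\CC$ has no Green function.

For (2) we may assume that $f$ is nonconstant. The set $\DD\setminus F$ is connected, so Theorem \ref{main} gives $h\ge0$ with $dd^ch=-f^*\omega$. Since $h$ extends superharmonically to $\DD$, the measure $f^*\omega$ is finite on $r\DD\setminus F$ for each $r<1$. By Crofton's formula some projective line has only finitely many preimages there. After a unitary change of coordinates it is the line at infinity. Add these preimages to $F$. On $r\DD\setminus F$ we can now write $f=(f_1,f_2)$, and $h+\rho\circ f$ is a nonnegative harmonic majorant of $\log|f_1|$ and $\log|f_2|$. By Lemma \ref{remove} both components are meromorphic in $r\DD$. So $f$ extends to $r\DD$, and $r<1$ was arbitrary. \end{proof}

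\section{Graphs and functions of bounded type}\label{graphs}

\noindent Let $F$ be a relatively closed polar subset of $\DD$, and put $\Omega=\DD\setminus F$. For $\phi\in C(\Omega\cup\TT)$, we now let $\Sigma$ and $\gamma$ denote the graphs over $\Omega$ and $\TT$. We write $A(\DD)$ for the disk algebra and $H^\infty$ for the bounded holomorphic functions on $\DD$, and we use the inner-outer factorization as in \cite{Du}. Theorem \ref{conj} is the implication (1)$\Rightarrow$(3) below, with $F=\{0\}$.

\begin{theorem} \label{bounded} Let $\phi\in C(\Omega\cup\TT)$, and suppose that $\gamma$ is pluripolar. The following are equivalent:
\begin{enumerate}
\item $\Sigma\subset\hat\gamma$;
\item $\phi$ is holomorphic in $\Omega$, and $\{z\in\Omega:(z,\phi(z))\in\hat\gamma\}$ is not polar;
\item $\phi$ agrees on $\Omega$ with a quotient of two functions in $H^\infty$;
\item for each $z\in\Omega$ there is a constant $C_z$ such that
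\[ |a(z)+b(z)\phi(z)|\le C_z\|a+b\phi\|_\TT\quad\text{for all }a,b\in A(\DD). \]
\end{enumerate}
When these conditions hold, $\phi=\psi/\theta$, where $\psi\in H^\infty$, the function $\theta$ is inner, and $\psi$ and $\theta$ have no nonconstant common inner factor. Moreover
\begin{equation} V_\gamma(z,\phi(z))\le-\log|\theta(z)|\qquad(z\in\Omega), \label{eq:best} \end{equation}
with equality outside a polar set.
\end{theorem}

\begin{proof} The implication (1)$\Rightarrow$(2) is proved as in \cite{ACLR}. By (c) the graph $\Sigma$ is pluripolar, and by Shcherbina's theorem \cite{Sh} a continuous function with pluripolar graph is holomorphic.

Assume (2). The map $z\mapsto(z,\phi(z))$ takes the connected set $\Omega$ into $\CC^2\setminus\gamma$. Let $H\ge0$ be the harmonic function provided by Corollary \ref{affine}. Applying (\ref{eq:hull}) to the second coordinate function gives
\begin{equation} \log|\phi|\le H+C\quad\text{on }\Omega,\qquad C=\log^+\|\phi\|_\TT. \label{eq:majorant} \end{equation}
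Lemma \ref{remove} now yields (3).

Assume (3). Since $\Omega$ is dense in $\DD$ and $\phi$ is continuous on $\Omega\cup\TT$, the nontangential limits of the quotient equal $\phi$ almost everywhere on $\TT$. In particular they are bounded. If $\phi\not\equiv0$, the quotient of the two outer factors is therefore in $H^\infty$, and cancelling the greatest common inner factor gives the representation $\phi=\psi/\theta$. If $\phi\equiv0$, take $\psi=0$ and $\theta=1$. The function $\theta$ has no zero in $\Omega$, because $\phi$ has no pole there.

If $P$ is a polynomial of degree $d$ in two variables, then $\theta^dP(z,\phi)$ belongs to $H^\infty$, and its boundary values have modulus at most $\|P\|_\gamma$. Hence
\[ |P(z,\phi(z))|\le|\theta(z)|^{-d}\,\|P\|_\gamma\qquad(z\in\Omega). \]
This proves (1) and (\ref{eq:best}). The same reasoning applied to $a\theta+b\psi$ proves (4). The implication (4)$\Rightarrow$(3) is Corollary 2.3 of \cite{ACLR}, which holds for every open set $\Omega\subset\DD$.

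It remains to show that $H=-\log|\theta|$. Put $k=-\log|\theta|-H$. This function is harmonic on $\Omega$. By (\ref{eq:best}) it is nonnegative outside a polar set, and so everywhere on $\Omega$. From $H\ge0$ and (\ref{eq:majorant}) we get
\[ 0\le k\le\min\{-\log|\theta|,\ C-\log|\psi|\}. \]
As $\theta$ and $\psi$ have no common zero, $k$ is bounded near each point of $F$, and so extends harmonically to $\DD$. Choose $s$ holomorphic in $\DD$ with $|s|=e^{-k}$. Then $|\theta|\le|s|\le1$ and $|\psi|\le e^C|s|$. So $s$ is an inner function dividing both $\theta$ and $\psi$. It must be a unimodular constant, and $k=0$. \end{proof}

\begin{remark} Condition (4) involves only polynomials of degree one in the second variable, but its constant does not depend on the degree in the first. Condition (1) involves all polynomials, but allows the constant to grow exponentially with the degree. The equivalence of (3) and (4) is due to \cite{ACLR} and needs no hypothesis on $\gamma$. What is new is that (1), and even (2), implies them. \end{remark}

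\begin{remark} Some restriction on $F$ is necessary. Let $F=[-\frac12,\frac12]$, and let $\phi$ be a branch of $(z^2-\frac14)^{1/2}$ off $F$. Then $\gamma$ lies on an irreducible conic, and $\hat\gamma$ is the whole conic \cite{HL}. Thus $\Sigma\subset\hat\gamma$, although $\phi$ is not meromorphic in $\DD$. \end{remark}

\section{Varieties of higher dimension} \label{higher}

\noindent Once Proposition \ref{maximal} is available, Theorem \ref{algebraic} follows from a standard comparison of Monge--Amp\`ere masses. We use two results of \cite{BT2} on locally bounded plurisubharmonic functions: the Monge--Amp\`ere operator is continuous along sequences increasing almost everywhere to such a function, and it puts no mass on pluripolar sets. We also use Stoll's theorem \cite{St} that a closed analytic set of pure dimension in $\CC^n$ with finite Fubini--Study volume is algebraic.

\begin{proof}[Proof of Theorem \ref{algebraic}] Take $\kappa=-\rho$ and $\sigma=\rho$, so that $V=V_K$ in Proposition \ref{maximal}. Let $x\in X\setminus K$ be a regular point of $X$. After a permutation of the coordinates, $X$ is a graph $y=\chi(z)$ near $x$, with $z\in\CC^p$ and $y\in\CC^{n-p}$. Let $\pi_i(z,y)=(z,y_i)$. By (\ref{eq:hull}), the set $\pi_i(\hat K\cap\CC^n)$ lies in the projective hull of $\pi_i(K)$, and so it is pluripolar. The proposition therefore applies in the coordinates $z$ and $w=y-\chi(z)$, suitably translated and scaled.

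Suppose first that $p=1$ and $X\subset\hat K$. By the proposition and Harnack's theorem, $V_K|_X$ is bounded near each regular point of $X\setminus K$. There are arbitrarily large spheres which enclose $K$ and miss the singular points of $X$. On the part of $X$ in such a sphere $V_K$ is bounded, and by the maximum principle it is bounded on the part of $X$ inside. So in all cases $V_K$ is locally bounded on $X$.

Let $\pi:Y\to X$ be a resolution of singularities, proper and biholomorphic over the regular points. Let $v$ be the upper semicontinuous regularization of $V_K\circ\pi$. It is a locally bounded plurisubharmonic function on $Y$, equal to $V_K\circ\pi$ almost everywhere. Near a point lying over a regular point of $X\setminus K$, the functions $H_j$ increase to $v$ almost everywhere, and so $(dd^cv)^p=0$ there. The preimage of the singular set carries no mass. Hence $(dd^cv)^p$ is supported on the compact set $\pi^{-1}(K)$, and its total mass $m$ is finite.

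Put $\tau=\rho\circ\pi$. Since $\mathcal U$ contains a constant, $v\ge\tau-C$ for some $C$. For each $t>0$ the function $\max\{\tau+t,2v\}$ therefore equals $2v$ outside a compact set. By Stokes' theorem its total Monge--Amp\`ere mass is $2^pm$. On any relatively compact open subset of $Y$ this function equals $\tau+t$ once $t$ is large. It follows that
\[ \int_X\omega^p=\int_Y(dd^c\tau)^p\le2^pm. \]
By Stoll's theorem $X$ is algebraic. \end{proof}

The local statement, Theorem \ref{conj}, has no such extension. A surface contains many disks through a given point, and the function need only be meromorphic along one of them.

\begin{proposition} \label{counter} There is a holomorphic function $\phi$ on $(\CC\setminus\{0\})\times\CC$ with the following properties. Its graph $\Gamma$ over $\TT^2$ is a real-analytic pluripolar torus in $\CC^3$. Its graph over $\DD^*\times\DD$ lies in $\hat\Gamma$, and $V_\Gamma$ is locally bounded there. But $\phi$ is not meromorphic near any point of $\{0\}\times\CC$. \end{proposition}

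\begin{proof} Let $(a_j)$ be a dense sequence in $\DD$. Put $Q_j(y)=\prod_{i\le j}(y-a_i)$ and
\[ \phi(z,y)=\sum_{j=1}^\infty e^{-j^3}\left(\frac{Q_j(y)}{z}\right)^{j}. \]
Since $|Q_j(y)|\le(1+|y|)^j$, the series converges locally uniformly for $z\ne0$. No coefficient of a negative power of $z$ vanishes on an open set, so $\phi$ is nowhere meromorphic along $\{z=0\}$. The torus $\Gamma$ is pluripolar because it lies in a complex hypersurface.

Fix $(z_0,y_0)\in\DD^*\times\DD$, and choose $i$ so that
\[ c=\frac{y_0-a_i}{z_0(1-\bar a_iy_0)} \]
satisfies $|c|<1$. The function $\eta(z)=(cz+a_i)/(1+\bar a_icz)$ maps $\overline\DD$ into $\DD$, with $\eta(0)=a_i$ and $\eta(z_0)=y_0$. For $j\ge i$ the quotient $Q_j(\eta(z))/z$ is holomorphic and bounded by $2^j$ on $\overline\DD$. Hence $z^i\phi(z,\eta(z))\in A(\DD)$.

Let $P$ be a polynomial of degree $d$ on $\CC^3$. By the maximum principle in $y$, we have $|P(z,y,\phi(z,y))|\le\|P\|_\Gamma$ on $\TT\times\DD$. The function $z^{id}P(z,\eta(z),\phi(z,\eta(z)))$ belongs to $A(\DD)$, and so
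\[ |P(z_0,y_0,\phi(z_0,y_0))|\le|z_0|^{-id}\,\|P\|_\Gamma. \]
The same index $i$ serves for all points near $(z_0,y_0)$. \end{proof}

\begin{remark} For $p=1$ the proof of Theorem \ref{algebraic} needs $V_K$ to be finite only on a dense open subset of $X$. For $p=2$ even local boundedness on such a set is not enough. Let $(b_i)$ be dense in $\CC$, and put
\[ G_j(z,y)=\prod_{i\le j}(y-b_iz)^{2^{j-i}}. \]
This polynomial is homogeneous of degree $2^j-1$. If $\epsilon_j>0$ tends to $0$ fast enough, then $\phi=\sum\epsilon_jG_j$ is entire and is not a polynomial. Its graph $X$ is not algebraic. Let $K$ be the part of $X$ over the closed unit bidisk.

Set $r_i=1/(i+2|b_i|)$, and for $|c|<1/2$ consider the curve
\[ y=b_iz+c\,(r_i/z)^{2^i-1},\qquad|z|\ge r_i, \]
whose boundary lies in the closed bidisk. For $j\ge i$ we have $G_j=O(1/|z|)$ along this curve, so $|G_j|$ is bounded there by its maximum on the bidisk. Hence $\phi=O(|z|^{2^i})$ along the curve, and the maximum principle gives $V_K\le2^i\log(|z|/r_i)$ at the points of $X$ above it. As $c$ varies, the curves fill a neighborhood of $\{y=b_iz,\ |z|>r_i\}$. The union of these neighborhoods is dense in $\CC^2$.

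We have not been able to decide whether, for $p\ge2$, the inclusion $X\subset\hat K$ alone is enough in Theorem \ref{algebraic}. \end{remark}

\end{document}
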